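\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\B{\mathscr{B}}
\newcommand\C{\mathscr{C}}
\newcommand\D{\mathscr{D}}
\newcommand\E{\mathscr{E}}
\newcommand\G{\mathscr{G}}
\newcommand\PP{\mathscr{P}}
\newcommand\Q{\mathscr{Q}}
\newcommand\Topos{\mathscr{S}}
\newcommand\Z{\mathscr{Z}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Dist{\mathbf{Dist}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\newcommand\op{{op}}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\eval{\mathit{eval}}
\newcommand\curry{\mathit{curry}}
\newcommand\refs{\sqsubset}
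\newcommand\dto{\nrightarrow}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\pair[1]{\langle #1\rangle}
\newcommand\dn{{\downarrow}}

\begin{document}
\title{A bifibrational reconstruction of\\ presentable hyperdoctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melli\`es and Zeilberger obtained Lawvere's hyperdoctrine of presheaves as a
pullback of a monoidal closed bifibration over the compact closed bicategory of
distributors. We determine which hyperdoctrines with locally presentable fibres
can be obtained from a compact closed base in this way, under a size condition
satisfied by every small base and by Lawvere's example. The necessary and
sufficient condition is that existential quantification commute with
substitution and conjunction in \emph{disjoint} variables. Every such
hyperdoctrine turns out to be a hyperdoctrine of presheaves, subject to a
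modality, on categories internal to a topos. It thus acquires opposite types and
directed equality while its fibres stay the same. For an arbitrary small
hyperdoctrine, the same condition characterizes full embeddability in a
reconstructible one. A counterexample shows that in this generality the embedding
cannot be made an equivalence.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{One example, or a general phenomenon?}
By a \emph{hyperdoctrine} we mean a pseudofunctor $\PP$ from $\B^\op$ to
categories, where $\B$ is locally small and has finite products, each fibre
$\PP_A$ is cartesian closed, and each substitution functor has both adjoints:
\[
\Sigma_f\quad\dashv\quad\PP_f\quad\dashv\quad\Pi_f .
\]
No Beck--Chevalley or Frobenius condition is included. Lawvere \cite{Law69} also
asks that $\B$ be cartesian closed, which we will not need.

Melli\`es and Zeilberger \cite[Thms.~2.1 and 2.2]{MZ} showed that the
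hyperdoctrine $A\mapsto[A^\op,\Set]$ on $\Cat$ is the restriction of a more
symmetric structure. Presheaves form a monoidal closed bifibration over the
compact closed bicategory $\Dist$, where each distributor $M$ induces a single
adjunction $\exists_M\dashv\forall_M$. A functor $f$ determines two distributors
$f^\oplus\dashv f^\ominus$, and the adjoint triple above becomes
\begin{equation}\label{eq:triple}
\exists_{f^\oplus}\quad\dashv\quad\forall_{f^\oplus}\;\cong\;\exists_{f^\ominus}
\quad\dashv\quad\forall_{f^\ominus}.
\end{equation}
Compact closure then supplies the equality predicate of mixed variance that
Lawvere had called for in \cite{Law70}. They prove a similar result for subsets
and relations. Both constructions start from a compact closed base which is known
in advance. In an abstract hyperdoctrine there are no opposite types and no
distributors, and the question is whether they can be manufactured.

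\paragraph{Reconstructions.}
Write $p:\E\to\B$ for the bifibration associated with $\PP$. We write $R\refs A$
when $R\in\PP_A$, and $\E_f(R,S)$ for the set of morphisms $R\to S$ over $f$, also
called \emph{derivations}. The category $\E$ has finite products, given by
$R\boxtimes S=\PP_{\pi_1}R\wedge\PP_{\pi_2}S$ and preserved by $p$. Since our
bases are bicategories, it is convenient to present bifibrations over them in
indexed form.

\begin{definition}\label{def:rec}
Let $\D$ be a compact closed bicategory. A \emph{monoidal closed bifibration} over
$\D$ is a lax symmetric monoidal pseudofunctor $\Q$ from $\D$ to categories, with
action $\exists_M$ on $1$-cells, tensor
$\otimes:\Q_X\times\Q_Y\to\Q_{X\otimes Y}$ and unit $I\in\Q_1$, such that all the
functors $\exists_M$ and $\exists_\eval(R\otimes-):\Q_{X^*\otimes Y}\to\Q_Y$ have
right adjoints, written $\forall_M$ and $R\multimap-$.

A \emph{reconstruction} of $\PP$ consists of such a $\Q$ and a strong symmetric
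monoidal pseudofunctor $(-)^\oplus:\B\to\D$, such that every $f^\oplus$ has a right
adjoint $f^\ominus$, and the pullback of $\Q$ along $(-)^\oplus$ is equivalent to
$p:(\E,\boxtimes)\to(\B,\times)$ as a symmetric monoidal opfibration.
\end{definition}

\noindent
By uniqueness of adjoints, a reconstruction identifies
$\Sigma_f\dashv\PP_f\dashv\Pi_f$ with \eqref{eq:triple}. Hence the second
bifibration of \cite{MZ}, which lives over $\B^\op$ and carries the adjunctions
$\PP_f\dashv\Pi_f$, is the pullback of $\Q$ along $(-)^\ominus$. Conjunction is
recovered as $\exists_{\Delta^\ominus}(R\otimes S)$, and implication $\supset$ as
its right adjoint.

\paragraph{Two exchange laws.}
We say that $\PP$ satisfies the \emph{exchange laws} when the canonical morphisms
\begin{align}
\Sigma_{g\times A}\,\PP_{X'\times f}\,W\quad&\longrightarrow\quad
 \PP_{X\times f}\,\Sigma_{g\times B}\,W \tag{$a$}\label{eq:a}\\
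\Sigma_{g\times A}\,(S\boxtimes R)\quad&\longrightarrow\quad
 (\Sigma_gS)\boxtimes R \tag{$b$}\label{eq:b}
\end{align}
are invertible for all $g:X'\to X$, $f:A\to B$, $W\refs X'\times B$, $S\refs X'$
and $R\refs A$. These are the instances of Beck--Chevalley and Frobenius in which
the two operations act on disjoint variables. Presheaves satisfy them, because
colimits are computed pointwise and are preserved by products of sets, although
presheaves violate the general conditions \cite{Law70}.

The laws are not automatic. Take $\B=\{0\to1\}$, interpret its arrow as the
inclusion of the top point in a two-element chain, and take down-sets as
predicates. Then \eqref{eq:b} fails.

\paragraph{The difficulty with feedback.}
A compact closed base has a trace. A reconstruction must therefore give a meaning
to formulas containing a cycle, such as
\[
\int^{a}\hom(a,fa)\times\hom(x,a).
\]
The only free variable here is $x$, so the meaning has to be a predicate
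\emph{already present} in $\PP_A$. It also has to be compatible with every other
operation. The exchange laws speak only of formulas without cycles, and appear to
say nothing about this problem.

Our solution is to interpret a formula as the colimit of its witnesses in
contexts without cycles. Such a context is built by introducing variables one at
a time, each with a hypothesis $fa\to t$ where $t$ involves only earlier
variables. What makes the construction work is that quantification over one of
these contexts can always be expressed in $\PP$ itself.

\paragraph{The reconstruction theorem.}
Call $\PP$ \emph{presentable} when its fibres are locally presentable and $\B$ has
a small full subcategory $\B_0$, closed under finite products, such that for every
$A$ the category $\B_0/A$ is filtered and substitution exhibits $\PP_A$ as the
pseudolimit of the $\PP_{A_0}$, for $A_0\to A$ in $\B_0/A$. The second requirement
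is automatic when $\B$ is small. It also holds for subsets on $\Set$ and for
presheaves on $\Cat$, taking for $\B_0$ the finite sets and the countable
categories. Complete Heyting algebras and Grothendieck toposes are examples of
admissible fibres.

Let $\Topos$ be a presheaf topos, and write $\widehat\bX$ for the category of
internal presheaves on an internal category $\bX$. A \emph{reflective
sub-bifibration} over $\Topos$ is a choice of replete reflective full
subcategories $\Q_\bX\subseteq\widehat\bX$, such that $\forall_M$ sends $\Q_\bY$
into $\Q_\bX$ for every internal distributor $M:\bX\dto\bY$.

\begin{theorem}\label{thm:main}
For a presentable hyperdoctrine $\PP$, the following are equivalent.
\begin{enumerate}
\item $\PP$ satisfies the exchange laws.
\item $\PP$ has a reconstruction.
\item There are a presheaf topos $\Topos$, a finite-product-preserving functor
$\sem-:\B\to\Cat(\Topos)$, a reflective sub-bifibration $\Q$ over $\Topos$, and
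equivalences $\PP_A\simeq\Q_{\sem A}$ which are pseudonatural in $A$ with respect
to substitution and restriction of presheaves.
\end{enumerate}
\end{theorem}

\noindent
The theorem of \cite{MZ} is the instance of $(3)\Rightarrow(2)$ where
$\Topos=\Set$, $\sem-$ is the identity and $\Q$ contains all presheaves. The
substance of Theorem~\ref{thm:main} is $(1)\Rightarrow(3)$. It says that, up to a
change of topos and a modality, Lawvere's example accounts for all presentable
hyperdoctrines satisfying the exchange laws.

\paragraph{Doing without colimits.}
One would like the equivalence of (1) and (2) to hold for every hyperdoctrine.
This is false, but it becomes true if the fibres are allowed to grow.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item A hyperdoctrine with small base and small fibres satisfies the exchange laws
if and only if it embeds in a hyperdoctrine on the same base which has a
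reconstruction, by fully faithful functors preserving substitution, finite
products, implication, $\Sigma$ and $\Pi$.
\item There is a hyperdoctrine with a countable cartesian closed base and
countable Heyting algebras as fibres, which satisfies the exchange laws and has no
reconstruction.
\end{enumerate}
\end{theorem}

\noindent
We do not claim that reconstructions are unique, and we do not characterize the
non-presentable hyperdoctrines that have one.

\paragraph{Plan of the paper.}
The easy implications of Theorem~\ref{thm:main} are proved in \S\ref{sec:topos}.
Contexts are constructed in \S\ref{sec:contexts}, and used as a site in
\S\ref{sec:reconstruction} to complete the proof. In \S\ref{sec:identity} we return
to directed equality and feedback, and prove Theorem~\ref{thm:general}.

\paragraph{Related works.}
When Beck--Chevalley and Frobenius hold also along diagonals, one can use $\PP$
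itself to define the $1$-cells $A\dto B$, as predicates on $A\times B$. This is the
method of Shulman \cite{Shu08} and Ponto and Shulman \cite{PS12} for monoidal
fibrations. In the posetal case it gives the self-dual compact closed bicategories
of relations of Carboni and Walters \cite{CW87}; see \cite{BSSS21}. It is not
available for presheaves on categories, whose duality is not trivial. Groth, Ponto
and Shulman \cite{GPS14} construct distributors for a monoidal derivator, where
the base is $\Cat$ and provides opposites and twisted arrow categories. Siqueira
\cite{Siq25} extends hyperdoctrines to double categories of spans, for
Beck--Chevalley conditions relative to a chosen class of pullbacks. Restricted
forms of Beck--Chevalley are compared in \cite{AG26}. The directed doctrines of
Laretto, Loregian and Veltri \cite{LLV25} are posetal, and take polarity and
directed equality as part of their structure. Here these are constructed, and the
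fibres need not be posets.

Several ingredients are borrowed. The idea of a generic model in a topos with no
predicates beyond the definable ones comes from Butz and Johnstone \cite{BJ98},
who treat first-order logic with ordinary equality. Our contexts elaborate
Lawvere's comprehension \cite{Law70}. Proposition~\ref{prop:reflective} is a form of
Day's reflection theorem \cite{Day72}, and $\Q$ plays the role of a reflective
subuniverse \cite{RSS20}. The counterexample rests on the relation between traces
\cite{JSV96} and fixed points found by Hasegawa and by Hyland \cite{Has97}.

\section{The presheaf bifibration over a topos}\label{sec:topos}

Let $\Topos=[\C^\op,\Set]$. An internal category $\bX$ is a functor
$\C^\op\to\Cat$, and an internal presheaf $F$ on $\bX$ is an ordinary presheaf on
its Grothendieck construction. Thus $F$ has values $F(\Gamma,x)$ for $\Gamma\in\C$
and $x\in\bX(\Gamma)$. A distributor $\bX\dto\bY$ is a presheaf on
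$\bY\times\bX^\op$.

Identities, composites, tensor products and the duality data for $\bX^\op$ are
computed at each stage $\Gamma$ by the formulas of $\Dist$, which are compatible
with restriction. So internal distributors form a compact closed bicategory
$\Dist(\Topos)$, just as ordinary ones do \cite{Stay16}. The categories
$\widehat\bX=\Dist(\Topos)(1,\bX)$ form a monoidal closed bifibration over it. In
the internal language of $\Topos$,
\[
\exists_MF(y)=\int^{x}M(y,x)\times F(x),
\qquad
\forall_MF(x)=\int_{y}M(y,x)\to F(y).
\]
An internal functor $f:\bX\to\bY$ gives $f^\oplus(y,x)=\bY(y,fx)$ and
$f^\ominus(x,y)=\bY(fx,y)$. We have $f^\oplus\dashv f^\ominus$, and
$\forall_{f^\oplus}$ is restriction along $f$.

\begin{proposition}\label{prop:reflective}
A reflective sub-bifibration $\Q$ is a monoidal closed bifibration over
$\Dist(\Topos)$. Consequently $(3)\Rightarrow(2)$ in Theorem~\ref{thm:main}.
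\end{proposition}

\begin{proof}
Write $L$ for the reflectors. A morphism is inverted by $L$ exactly when it is
orthogonal to all objects of $\Q$. Since $\Q$ is stable under $\forall_M$, such
morphisms are stable under $\exists_M$. They are also stable under $F\otimes-$,
which is $\exists_{F\otimes\id}$.

Now $\Q_\bX$ is the localization of $\widehat\bX$ at these morphisms, and likewise
for finite products of such categories. The lax symmetric monoidal pseudofunctor
$\bX\mapsto\widehat\bX$ therefore descends to $\Q$, with all its coherence cells.
The new pushforward is $L\exists_M$ and the new tensor is $L(F\otimes F')$. Both
right adjoints required by Definition~\ref{def:rec} are restrictions of functors
$\forall_M$, the second for $M=\eval\circ(F\otimes\id)$.

Assume (3), and pull $\Q$ back along $f\mapsto\sem f^\oplus$. The morphisms
$F\to F'$ over $f$ are the morphisms from $F$ to the restriction of $F'$, so the
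result is equivalent to $p$. The presheaf $F\otimes F'$ is the product of two
restrictions, and thus already lies in $\Q$. So the monoidal structure of the
pullback is its cartesian one, and the equivalence is symmetric monoidal.
\end{proof}

\begin{proposition}\label{prop:necessary}
Every hyperdoctrine with a reconstruction satisfies the exchange laws.
\end{proposition}

\begin{proof}
The pseudonaturality of $\otimes$ gives
$\exists_{g^\oplus\otimes\id}(S\otimes R)\cong(\exists_{g^\oplus}S)\otimes R$. In
other words, tensoring with $R$ preserves opcartesian morphisms, which is
\eqref{eq:b}.

The morphism \eqref{eq:a} is the image under $\Q$ of the mate of the interchange
isomorphism
\[
(X\otimes f^\oplus)\circ(g^\oplus\otimes A)\;\cong\;
(g^\oplus\otimes B)\circ(X'\otimes f^\oplus).
\]
This isomorphism is the cell at $f^\oplus$ of the pseudonatural transformation
$g^\oplus\otimes-$. Its mate is therefore inverse to the cell of the same
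transformation at $f^\ominus$.
\end{proof}

\section{Contexts with directed hypotheses}\label{sec:contexts}

Until further notice, $\B$ is small and $\PP$ satisfies the exchange laws. We
describe morphisms of $\B$ using variables, and write $\pi$ for any product
projection.

Fix $f:A\to B$ and $R\refs A$. For $W\refs Z\times B$ and $S\refs Z\times A$, put
\[
W\ast R=\PP_{Z\times f}W\wedge\PP_\pi R\;\refs\;Z\times A,
\qquad
S^\dagger=\Pi_{Z\times f}(\PP_\pi R\supset S)\;\refs\;Z\times B .
\]
Then $-\ast R\dashv(-)^\dagger$, with counit $\varepsilon:S^\dagger\ast R\to S$. A
derivation of $W\ast R$ over $(z,a)$ is a pair $\pair{w,r}$ of a derivation of $W$
over $(z,fa)$ and a derivation of $R$ over $a$. We write $\pr:W\ast R\to W$ for the
first projection. If $m:W\to W'$ lies over a morphism $(z,b)\mapsto(e(z,b),b)$, the
formula $(m\ast R)\pair{w,r}=\pair{mw,r}$ defines a morphism $m\ast R$ over
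$(z,a)\mapsto(e(z,fa),a)$, functorially in $m$. The exchange laws enter the
construction only through the following observation.

\begin{lemma}\label{lem:exchange}
If $m$ is opcartesian over $h\times B$, then $m\ast R$ is opcartesian over
$h\times A$.
\end{lemma}

\begin{proof}
The morphism $m\boxtimes R$ is opcartesian by \eqref{eq:b}. Substituting
$\pair{f,\id}:A\to B\times A$ in it gives $m\ast R$, which is opcartesian by
\eqref{eq:a}.
\end{proof}

\begin{definition}
A \emph{context} $\Gamma$ consists of:
\begin{itemize}
\item an object $C$ of $\B$ and a predicate $T\refs C$;
\item a finite-product-preserving functor $\Gamma[-]:\B\to\Cat$ whose functor of
objects is $\B(C,-)$;
\item for each $\phi:x\to y$ in $\Gamma[X]$ and each $S\refs X$, a \emph{transport}
function $\phi^*:\E_y(T,S)\to\E_x(T,S)$.
\end{itemize}
Transport must be contravariantly functorial in $\phi$, and must satisfy
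\begin{equation}\label{eq:natural}
k\circ\phi^*w=(h\phi)^*(k\circ w)\qquad\text{for every $k:S\to S'$ over $h$.}
\end{equation}
A \emph{morphism} $u:\Theta\to\Gamma$ consists of a morphism $u:T_\Theta\to T_\Gamma$
of $\E$ and a natural transformation $\Gamma[-]\to\Theta[-]$, written
$\phi\mapsto\phi u$ and given on objects by precomposition with $p(u)$, such that
$(\phi^*w)u=(\phi u)^*(wu)$.
\end{definition}

\noindent
We call the objects of $\Gamma[X]$ \emph{terms}, and use the name of a term also for
its identity morphism. Applying \eqref{eq:natural} to projections shows that pairs
are transported componentwise. The \emph{empty context} has $C=1$, $T=\top$ and
discrete categories $\B(1,X)$. It is terminal.

The next result adjoins to a context a variable $a$ with hypotheses $fa\to t$ and
$R(a)$, and computes what can be derived in the extended context.

\begin{proposition}\label{prop:extension}
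Let $\Gamma$ be a context and $t\in\Gamma[B]$. There is a context $\Gamma'$, with
predicate $T'=(\Sigma_{\pair{\id,t}}T)\ast R\refs C\times A$, such that morphisms
$\Theta\to\Gamma'$ correspond naturally to quadruples
\[
u:\Theta\to\Gamma,\qquad a\in\Theta[A],\qquad
\alpha:fa\to tu\ \text{ in }\Theta[B],\qquad r\in\E_a(T_\Theta,R).
\]
Let $(\iota,a_0,\alpha_0,r_0)$ be the universal quadruple. For all $c\in\Gamma[Z]$ and
$S\refs Z\times A$, the function
\begin{equation}\label{eq:lambda}
\E_{(c,t)}(T,S^\dagger)\longrightarrow\E_{(c\iota,a_0)}(T',S),\qquad
w\mapsto\varepsilon\circ\pair{(c\iota,\alpha_0)^*(w\iota),\,r_0}
\end{equation}
is a bijection.
\end{proposition}

\begin{proof}
\emph{Step 1: a diagram of predicates.}
Let $\Z$ be the following category. Its objects are the terms $c\in\Gamma[Z]$, for
all $Z$. A morphism from $c\in\Gamma[Z]$ to $c'\in\Gamma[Z']$ is a pair $(e,\phi)$
with $e:Z\times B\to Z'$ in $\B$ and $\phi:e(c,t)\to c'$ in $\Gamma[Z']$. Composition
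is
\[
(e',\phi')\circ(e,\phi)=
\big(\,(z,b)\mapsto e'(e(z,b),b),\ \ \phi'\circ e'(\phi,t)\,\big).
\]
For $h:Z\to Z'$, we call $(h\pi,\id):c\to hc$ a \emph{renaming}.

Choose opcartesian morphisms $\eta_c:T\to U_c$ over $\pair{c,t}$. Let
$U(e,\phi):U_c\to U_{c'}$ be the unique morphism over $(z,b)\mapsto(e(z,b),b)$ such
that
\begin{equation}\label{eq:U}
U(e,\phi)\circ\eta_c=(\phi,t)^*\eta_{c'} .
\end{equation}
By \eqref{eq:natural},
\[
U(e',\phi')\,U(e,\phi)\,\eta_c=(e'(\phi,t),t)^*(\phi',t)^*\eta_{c''}
=(\phi'\circ e'(\phi,t),t)^*\eta_{c''},
\]
so $U$ is a functor $\Z\to\E$. It sends renamings to opcartesian morphisms, by
cancellation. By Lemma~\ref{lem:exchange}, so does the functor $V=U\ast R$.

Put $c_0=\id_C$ and $T'=V_{c_0}$. Let $j_c:T'\to V_c$ be the image of the renaming
$c_0\to c$ given by $c$. It is opcartesian over $c\times A$.

\smallskip\noindent
\emph{Step 2: the categories of terms.}
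Let $\Z_X$ have as objects the pairs $(c,s)$ with $c\in\Gamma[Z]$ and
$s:Z\times A\to X$. Its morphisms $(c,s)\to(c',s')$ are the $(e,\phi):c\to c'$ such
that $s(z,a)=s'(e(z,fa),a)$. Define $\Gamma'[X]$ as the universal quotient of $\Z_X$
in which the renamings become identities. This is functorial in $X$ by
postcomposition. Renamings preserve the morphism $s\circ(c\times A)$, and $(c,s)$
receives a renaming from $(c_0,s\circ(c\times A))$. So the set of objects of
$\Gamma'[X]$ is $\B(C\times A,X)$.

We check that $\Gamma'[-]$ preserves finite products. The category $\Z_1$ has a
terminal object, and all the morphisms into it are renamings, so $\Gamma'[1]$ is
terminal. There is a functor $\Z_X\times\Z_Y\to\Z_{X\times Y}$ which sends
$((c,s),(d,s'))$ to the term $\pair{c,d}$ together with
$(z,z',a)\mapsto(s(z,a),s'(z',a))$, and acts componentwise on morphisms. Its two
composites with the projection functor $\Z_{X\times Y}\to\Z_X\times\Z_Y$ are
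connected to the identities by natural transformations made of renamings, namely
diagonals and projections. Since $\Cat$ is cartesian closed,
$\Gamma'[X]\times\Gamma'[Y]$ is the quotient of $\Z_X\times\Z_Y$ by the pairs of
renamings. The two functors thus induce inverse isomorphisms
$\Gamma'[X\times Y]\cong\Gamma'[X]\times\Gamma'[Y]$.

\smallskip\noindent
\emph{Step 3: transport.}
Let $S\refs X$ and $(e,\phi):(c,s)\to(c',s')$ in $\Z_X$. Every derivation $T'\to S$
over $s'\circ(c'\times A)$ is $k\circ j_{c'}$ for a unique $k:V_{c'}\to S$ over $s'$.
Put
\begin{equation}\label{eq:transport}
(e,\phi)^*(k\circ j_{c'})=k\circ V(e,\phi)\circ j_c .
\end{equation}
This is functorial, and renamings act as identities, so it descends to $\Gamma'[X]$.
It commutes with postcomposition, which is \eqref{eq:natural}. We have obtained a
context $\Gamma'$.

\smallskip\noindent
\emph{Step 4: the morphism defined by a quadruple.}
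Let $(u,a,\alpha,r)$ be given in $\Theta$. For $(e,\phi):c\to c'$ put
\[
\psi(e,\phi)=\phi u\circ e(cu,\alpha)\;:\;e(cu,fa)\to c'u .
\]
Send $(c,s)$ to $s(cu,a)$, and $(e,\phi):(c,s)\to(c',s')$ to $s'(\psi(e,\phi),a)$.
This defines a functor $\Z_X\to\Theta[X]$, since the image of a composite and the
composite of the images both equal
\[
s''\big(\,\phi'u\circ e'(\psi(e,\phi),\alpha),\ a\,\big).
\]
Renamings go to identities, so we get $\Gamma'[-]\to\Theta[-]$.

On predicates, put
\[
v_c=\pair{(cu,\alpha)^*(\eta_cu),\,r}\;:\;T_\Theta\to V_c,\qquad v=v_{c_0}.
\]
We claim that
\begin{equation}\label{eq:v}
V(e,\phi)\circ v_c=(\psi(e,\phi),a)^*\,v_{c'} .
\end{equation}
The second component of each side is $r$. By \eqref{eq:natural} and \eqref{eq:U}, the
first component on the left is
\[
(e(cu,\alpha),\alpha)^*(\phi u,tu)^*(\eta_{c'}u)=(\psi(e,\phi),\alpha)^*(\eta_{c'}u).
\]
On the right it is $(\psi(e,\phi),fa)^*(c'u,\alpha)^*(\eta_{c'}u)$, which is the same.

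For renamings, \eqref{eq:v} gives $j_cv=v_c$. Postcomposing \eqref{eq:v} with $k$ and
using \eqref{eq:transport} then shows that $v$ respects transport. So $v$ is a
morphism $\Theta\to\Gamma'$, and it depends naturally on the quadruple.

\smallskip\noindent
\emph{Step 5: the universal quadruple.}
For $w\in\E_x(T,S)$ with $S\refs X$, let $\hat w:U_x\to S$ be the unique morphism
over $\pi:X\times B\to X$ such that $\hat w\eta_x=w$. Define
$\iota=\widehat{\id_T}\circ\pr:T'\to T$. By the uniqueness property of $\eta_{c_0}$,
\begin{equation}\label{eq:iota}
w\iota=\hat w\circ\pr\circ j_x .
\end{equation}
For $\phi:x'\to x$ in $\Gamma[X]$, let $\phi\iota$ be the class of
$(\pi,\phi):(x',\pi)\to(x,\pi)$. This is functorial in $\phi$ and natural in $X$.
Equation \eqref{eq:U} gives $\hat w\circ U(\pi,\phi)=\widehat{\phi^*w}$. Together with
\eqref{eq:transport} and \eqref{eq:iota}, this shows that $\iota$ is a morphism
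$\Gamma'\to\Gamma$.

Let $a_0:C\times A\to A$ and $r_0:T'\to R$ be the projections. Let $\alpha_0$ be the
class of $(\pi_B,\id_t):(!,f)\to(t,\pi_B)$ in $\Z_B$, where $!\in\Gamma[1]$. The
formulas of Step~4 give $\iota v=u$, $a_0v=a$, $\alpha_0v=\alpha$ and $r_0v=r$. By
naturality, it remains to prove that Step~4 turns $(\iota,a_0,\alpha_0,r_0)$ into the
identity of $\Gamma'$.

Let $\delta_c=(\id_{Z\times B},\id):c\to\pair{c,t}$. As a morphism
$(c,Z\times f)\to(\pair{c,t},\pi)$ of $\Z_{Z\times B}$, it represents
$(c\iota,\alpha_0)$; this is seen by projecting to $Z$ and to $B$ and composing with
renamings. Similarly, every morphism $(c,\pi_A)\to(c',\pi_A)$ of $\Z_A$ represents the
identity of $a_0$. Now any $(e,\phi)$ factors as $\delta_c$, followed by the renaming
given by $e$, followed by $(\pi,\phi)$. Its class in $\Gamma'[X]$ is therefore
$s'(\phi\iota\circ e(c\iota,\alpha_0),a_0)$, as required.

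On predicates, \eqref{eq:transport} and \eqref{eq:iota} give
\[
(c_0\iota,\alpha_0)^*(\eta_{c_0}\iota)=\widehat{\eta_{c_0}}\circ U(\delta_{c_0})\circ\pr .
\]
The morphism $\widehat{\eta_{c_0}}\circ U(\delta_{c_0})$ lies over the identity and
fixes $\eta_{c_0}$, so it is the identity. Thus $v=\pair{\pr,r_0}=\id_{T'}$.

\smallskip\noindent
\emph{Step 6: the bijection.}
Since $\eta_c$ and $j_c$ are opcartesian,
\[
\E_{(c,t)}(T,S^\dagger)\cong\PP_{Z\times B}(U_c,S^\dagger)\cong
\PP_{Z\times A}(V_c,S)\cong\E_{(c\iota,a_0)}(T',S).
\]
This sends $m\eta_c$ to $\varepsilon\circ(m\ast R)\circ j_c$. By Steps 4 and 5,
$j_c=\pair{(c\iota,\alpha_0)^*(\eta_c\iota),r_0}$. So by \eqref{eq:natural} the
composite is \eqref{eq:lambda}.
\end{proof}

\section{The reconstruction of a presentable hyperdoctrine}\label{sec:reconstruction}

Suppose now that the fibres are also locally presentable. Choose a set $\G$ of
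predicates which contains $\top$ and a dense family in each fibre, and is closed
under $\wedge$, substitution and the functors $\Sigma_f$. Let $\C$ be the full
category of those contexts which are obtained from the empty one by finitely many
applications of Proposition~\ref{prop:extension}, with arbitrary $f$ and $t$ and with
$R\in\G$. Then $\C$ is small, and $T_\Gamma\in\G$ for all $\Gamma\in\C$.

Put $\Topos=[\C^\op,\Set]$ and
\[
\sem X(\Gamma)=\Gamma[X],\qquad NS(\Gamma,x)=\E_x(T_\Gamma,S)\quad(S\refs X).
\]
The functor $\sem-:\B\to\Cat(\Topos)$ preserves finite products. Transport makes $NS$
a presheaf on $\sem X$. The functors $N:\PP_X\to\widehat{\sem X}$ take substitution to
restriction, pseudonaturally in $X$. Call a presheaf on $\sem X$ \emph{definable} when
it is isomorphic to some $NS$.

\begin{lemma}\label{lem:nerve}
Each $N$ is fully faithful. For each $X$ there is a set $\mathcal W_X$ of morphisms in
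$\widehat{\sem X}$ such that the definable presheaves are exactly those orthogonal to
$\mathcal W_X$. In particular they are closed under limits.
\end{lemma}

\begin{proof}
Let $G\refs X$ belong to $\G$. Extend the empty context using $X\to1$ and $G$. The
result is a context $\{G\}$ with predicate $G$, which represents the pairs $(x,w)$
with $w\in NG(x)$; the universal pair is $(\id_X,\id_G)$. A morphism $NG\to NS$ is
therefore determined by its value $k\in\PP_X(G,S)$ on this pair, and so it is $Nk$.

Now let $\xi:NS'\to NS$ be arbitrary. For $g:G\to S'$ in $\PP_X$ with $G\in\G$, we have
$\xi\circ Ng=Nk_g$ for a unique $k_g$. The $k_g$ form a cocone, so by density there is
a unique $k:S'\to S$ with $kg=k_g$ for all $g$. Each element of $NS'(\Gamma,x)$ is in
the image of some $Ng$, with $G=\Sigma_xT_\Gamma\in\G$. Hence $\xi=Nk$, and $N$ is fully
faithful.

We have $NS(\Gamma,x)\cong\PP_X(\Sigma_xT_\Gamma,S)$, naturally in $S$. By Yoneda,
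$(\Gamma,x)\mapsto\Sigma_xT_\Gamma$ is a functor, and its cocontinuous extension $K$ is
left adjoint to $N$. Choose a regular cardinal $\kappa$ such that the members of $\G$
are $\kappa$-presentable. Then $NK$ preserves $\kappa$-filtered colimits. Let
$\mathcal W_X$ consist of the units $F\to NKF$, for $F$ in a representative set of
$\kappa$-presentable presheaves. Definable presheaves are orthogonal to all units.
Conversely, every unit is a colimit of members of $\mathcal W_X$. A presheaf $F$
orthogonal to $\mathcal W_X$ is thus orthogonal to its own unit, hence a retract of
$NKF$, hence definable.
\end{proof}

From here on we use the internal language of $\Topos$.

\begin{lemma}\label{lem:product}
For $f:A\to B$, $R\refs A$ in $\G$, and $S\refs Z\times A$, there is an isomorphism of
presheaves on $\sem Z\times\sem B$
\begin{equation}\label{eq:product}
N(S^\dagger)(z,b)\;\cong\;
\prod_{a\in\sem A}\ \prod_{\alpha:fa\to b}\ \prod_{r\in NR(a)}NS(z,a).
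\end{equation}
Moreover $N\Pi_fS\cong\forall_{\sem f^\ominus}NS$ for all $S\refs A$.
\end{lemma}

\begin{proof}
Send $w$ to the family $(a,\alpha,r)\mapsto\varepsilon\pair{(z,\alpha)^*w,r}$. This is
natural in $(z,b)$ by \eqref{eq:natural}. At a stage $\Gamma$, with $(z,b)=(c,t)$, the
object of triples $(a,\alpha,r)$ is represented by $\iota:\Gamma'\to\Gamma$. By Yoneda,
the right-hand side of \eqref{eq:product} at this stage is
$NS(\Gamma',(c\iota,a_0))$, and our map is the bijection \eqref{eq:lambda}.

Take $Z=1$ and $R=\top$. The family attached to $w$ is natural in $a$, again by
\eqref{eq:natural}. So the isomorphism \eqref{eq:product} factors through the end
$\forall_{\sem f^\ominus}NS$, which is a subobject of the product. Both factors are
therefore invertible.
\end{proof}

The right-hand side of \eqref{eq:product} is a plain product over objects, with no
naturality condition. This is what allows us to eliminate the variables of a context
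one by one, and so to treat all distributors, including those produced by feedback.

\begin{proposition}\label{prop:definable}
For every distributor $M:\sem X\dto\sem Y$, the functor $\forall_M$ preserves
definability.
\end{proposition}

\begin{proof}
Regard $\Gamma\in\C$ as an object of $\Topos$. The term $c_0$ gives a map from $\Gamma$
to the object of objects of $\sem C$, written $\gamma\mapsto|\gamma|$. For a presheaf
$F$ on $\sem C\times\sem Z$, define another by
\[
\Box_\Gamma F(c,z)=\prod_{\gamma\in\Gamma}\ \prod_{\beta:|\gamma|\to c}F(|\gamma|,z).
\]
We show by induction on $\Gamma$ that $\Box_\Gamma$ preserves definability, for every
$Z$.

For the empty context it is the identity. Let $\Gamma'$ extend $\Gamma$ using $f$, $t$
and $R$. The elements of $\Gamma'$ are the quadruples $(\gamma,a,\alpha,r)$, so for
$S\refs C\times A\times Z$,
\[
\Box_{\Gamma'}NS\,(c,a',z)\;\cong\;
\prod_{\gamma\in\Gamma}\ \prod_{|\gamma|\to c}
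\Bigg(\prod_{a}\ \prod_{(fa,a)\to(t|\gamma|,a')}\ \prod_{r\in NR(a)}
NS(|\gamma|,a,z)\Bigg).
\]
Apply \eqref{eq:product} to $\pair{f,\id}:A\to B\times A$ and $R$, with parameters in
$C\times Z$, and substitute $t$ for the variable in $B$. This gives a predicate
$S'\refs C\times A\times Z$ such that the bracket is $NS'(|\gamma|,a',z)$, naturally in
$(a',z)$. So $\Box_{\Gamma'}NS\cong\Box_\Gamma NS'$, which is definable by the induction
hypothesis with parameters in $A\times Z$.

Every distributor is a colimit of representable ones, and $M\mapsto\forall_MF$ turns
colimits into limits. By Lemma~\ref{lem:nerve} we may assume that $M$ is representable.
It then has the form
\begin{equation}\label{eq:representable}
M(y',x')=\sum_{\gamma\in\Gamma}\hom(y',y\gamma)\times\hom(x\gamma,x')
\end{equation}
for some $\Gamma\in\C$, $x\in\Gamma[X]$ and $y\in\Gamma[Y]$. Viewing $x$ and $y$ as
morphisms $C\to X$ and $C\to Y$, the Yoneda lemma gives
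\[
\forall_MNS\,(x')\;\cong\;\prod_{\gamma\in\Gamma}\ \prod_{x|\gamma|\to x'}NS(y|\gamma|)
\;\cong\;\big(\forall_{\sem x^\ominus}\,\Box_\Gamma\,N\PP_yS\big)(x').
\]
This is definable by the induction above and Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:reflective} and \ref{prop:necessary}, only
$(1)\Rightarrow(3)$ remains. Suppose first that $\B$ is small. For any internal
category $\bY$, put
\[
\Q_\bY=\{\,F\in\widehat\bY\mid\forall_MF\text{ is definable for all $X\in\B$ and all }
M:\sem X\dto\bY\,\}.
\]
These subcategories are stable under every $\forall_M$, because distributors compose.
As before, it suffices to test the condition on representable $M$. So $\Q_\bY$ consists
of the presheaves orthogonal to the \emph{set} of morphisms $\exists_Mw$, where $M$ is
representable and $w\in\mathcal W_X$. The objects orthogonal to a set of morphisms in a
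locally presentable category form a reflective subcategory \cite[\S1.C]{AR94}. Hence
$\Q$ is a reflective sub-bifibration.

A presheaf in $\Q_{\sem X}$ is definable, as one sees by taking $M=\id$. The converse is
Proposition~\ref{prop:definable}. So $N$ is an equivalence $\PP_X\simeq\Q_{\sem X}$,
which proves (3).

A representable distributor into $\bY$ has the form \eqref{eq:representable}, that is,
$y^\oplus\circ x^\ominus$ where $\Gamma$ is seen as a discrete internal category. It
follows that membership in $\Q$ depends only on the values of a presheaf:
\begin{equation}\label{eq:pointwise}
F\in\Q_\bY\iff
\text{the restriction of $F$ along every $y:\Gamma\to\bY$ lies in $\Q_\Gamma$.}
\end{equation}

For a general presentable $\PP$, apply the above to its restriction to $\B_0$, and put
\[
\sem A=\operatorname*{colim}_{A_0\to A}\ \sem{A_0},
\]
a filtered colimit over $\B_0/A$. This extension preserves the terminal object. It
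preserves binary products because the product functor
$\B_0/A\times\B_0/A'\to\B_0/(A\times A')$ is a right adjoint, hence final, and filtered
colimits commute with finite products.

Filtered colimits in $\Cat$ are bicolimits, and the Grothendieck construction preserves
them. Thus $\widehat{\sem A}$ is the pseudolimit of the $\widehat{\sem{A_0}}$. Every
$y:\Gamma\to\sem A$ factors through some $\sem{A_0}$. By \eqref{eq:pointwise}, a presheaf
on $\sem A$ therefore lies in $\Q$ exactly when all its restrictions to the $\sem{A_0}$
do. We obtain, pseudonaturally in $A$,
\[
\Q_{\sem A}\;\simeq\;\lim\Q_{\sem{A_0}}\;\simeq\;\lim\PP_{A_0}\;\simeq\;\PP_A .
\qedhere
\]
\end{proof}

When $\B$ is small and $\B_0=\B$, the base is faithfully embedded in $\Dist(\Topos)$.
Indeed, a $2$-cell $\sem f^\oplus\Rightarrow\sem g^\oplus$, for $f,g:A\to B$, is an
internal natural transformation. At the context $\{\top_A\}$ it gives a morphism
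$f\to g$ in $\{\top_A\}[B]$. That category is discrete, because in its construction all
the morphisms of $\Z$ are renamings. So $f=g$.

\section{Identity and the problem of feedback}\label{sec:identity}

Theorem~\ref{thm:main} provides a directed equality for every presentable hyperdoctrine
satisfying the exchange laws. Following \cite[\S3]{MZ}, define the graph of $f:A\to B$
and the identity predicate of $A$ by
\[
\pair f=\exists_{\curry(f^\oplus)}I\ \in\ \Q_{\sem A^\op\times\sem B},
\qquad
\mathbf J_A=\pair{\id_A}.
\]
Concretely, $\mathbf J_A$ is the reflection of $\hom_{\sem A}$ into $\Q$. Their formula
for existential quantification holds, by the same calculation:
\[
\exists_\eval(R\otimes\pair f)\;\cong\;
\exists_{\eval\circ(\id\otimes\curry(f^\oplus))}(R\otimes I)\;\cong\;\Sigma_fR .
\]
Any expression built from these predicates by $\otimes$, $\multimap$, $\exists_M$ and
$\forall_M$ which lands over $\sem A$ denotes an object of the original fibre $\PP_A$. If
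the fibres lack colimits, we can still obtain the same structure after adding some
predicates.

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
An embedding of the stated kind reflects the exchange laws, so they are necessary by
Proposition~\ref{prop:necessary}.

Conversely, put $\PP'_A=[\PP_A^\op,\Set]$, and extend the three functors
$\Sigma_f\dashv\PP_f\dashv\Pi_f$ cocontinuously. Cocontinuous extension preserves
adjunctions, so $\PP'$ is a presentable hyperdoctrine. The Yoneda embeddings commute with
the three functors, and preserve finite products and exponentials. Both sides of
\eqref{eq:a} and \eqref{eq:b} are cocontinuous in each predicate, so the laws pass from
representables to $\PP'$. Theorem~\ref{thm:main} applies to $\PP'$.
\end{proof}

We now show that new predicates can be unavoidable. The idea is that feedback would
define a gap in a linear order. Consider the chain
\[
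\Lambda=\{\,0<1<2<\cdots<\bar2<\bar1<\bar0\,\}
\]
and the monotone map $\sigma$ given by $\sigma(n)=n+1$ and $\sigma(\bar n)=\overline{n+1}$,
which moves every point towards the middle.

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
\emph{The base.}
Consider the algebraic theory with two sorts $A,B$, two operations $g,h:A\to B$, a
constant of each sort for every $k\in\Lambda$, and the equations $g(k)=k$ and
$h(k)=\sigma k$. Let $\mathscr T$ be the category with finite products that it presents,
and let $\B$ be the free completion of $\mathscr T$ under finite coproducts. This is a
countable distributive category.

A term of $\mathscr T$ involves at most one variable. Listing the terms which involve a
given additional variable shows that
\[
A^A=A+1,\qquad A^B=A,\qquad B^A=B+1+1,\qquad B^B=B+1 .
\]
Exponentiation by $A$ or $B$ extends to finite products. It also extends to finite
coproducts, since the objects of $\mathscr T$ are connected in $\B$. Exponentiable objects
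are closed under finite products and coproducts, so $\B$ is cartesian closed.

\smallskip\noindent
\emph{The predicates.}
Interpret $A$ and $B$ as $\Lambda$, the constants as themselves, $g$ as the identity and
$h$ as $\sigma$. This extends to a functor $|-|$ from $\B$ to posets which preserves finite
products and coproducts. Let $\PP_X$ consist of the finitely generated down-sets of $|X|$,
the empty one included.

In $\Lambda$, every element except the top has an immediate successor, and every element
except the bottom has an immediate predecessor. Since $|X|$ is a finite sum of powers of
$\Lambda$, its finitely generated down-sets are exactly the complements of its finitely
generated up-sets. They are closed under finite unions and intersections. They are closed
under substitution, because the inverse image under $\sigma$ of a principal down-set is
principal or empty. They are also closed under the three remaining operations on
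down-sets,
\[
\Sigma_fR=\dn f(R),\qquad
\Pi_fR=\big({\uparrow}f(R^c)\big)^c,\qquad
R\supset S=\big({\uparrow}(R\setminus S)\big)^c,
\]
where for the last one we use that $R\setminus S$ is a finite union of intervals. So $\PP$
is a hyperdoctrine with countable Heyting algebras as fibres. It inherits the exchange laws
from the hyperdoctrine of all down-sets.

\smallskip\noindent
\emph{The contradiction.}
Suppose that $\PP$ has a reconstruction. For a $1$-cell $M:Y\dto Y\otimes B$, let
$\Tr(M):1\dto B$ be its trace over $Y$. It is defined by composing with an evaluation and a
coevaluation, so it is functorial in $2$-cells. The usual trace identities of a compact
closed category \cite{JSV96} hold up to isomorphism. We use
\begin{equation}\label{eq:trace}
\Tr((Y\otimes H)\circ M)\cong H\circ\Tr(M),\qquad
\Tr((H\otimes B)\circ M)\cong\Tr(M\circ H),
\end{equation}
whenever these are well typed, and the fact that the trace over $1$ does nothing. Put
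\[
\Phi=h^\oplus\circ g^\ominus:B\dto B,\qquad
F=\Tr(\Delta^\oplus\circ\Phi),\qquad
S=\exists_FI\in\PP_B .
\]
Note that $\exists_\Phi R=\dn\sigma(R)$ for every $R\in\PP_B$.

The isomorphism $(g\times g)^\oplus\Delta^\oplus\cong\Delta^\oplus g^\oplus$ has a mate
$\Delta^\oplus g^\ominus\Rightarrow(g^\ominus\otimes g^\ominus)\Delta^\oplus$. Combining it
with the corresponding isomorphism for $h$ gives a $2$-cell
$\Delta^\oplus\Phi\Rightarrow(\Phi\otimes\Phi)\Delta^\oplus$. By \eqref{eq:trace},
\[
F\;\Rightarrow\;\Tr((\Phi\otimes\Phi)\Delta^\oplus)\;\cong\;
\Phi\circ\Tr((\Phi\otimes B)\Delta^\oplus)\;\cong\;\Phi\circ F .
\]
Hence $S\subseteq\dn\sigma(S)$. Now $S$ is empty or principal, and this inclusion excludes
$S=\dn\bar n$. So $S$ is finite.

On the other hand, regard a natural number $n$ as a constant $1\to B$. The counit
$n^\oplus n^\ominus\Rightarrow\id$ and \eqref{eq:trace} give a $2$-cell
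\[
(n^\ominus\otimes B)\circ\Delta^\oplus\circ\Phi\circ n^\oplus\;\cong\;
\Tr(\Delta^\oplus\,\Phi\,n^\oplus n^\ominus)\;\Rightarrow\;F .
\]
Applied to $I=\top$, the four factors on the left yield in turn $\dn n$, $\dn(n+1)$,
$\dn(n+1,n+1)$ and $\dn(n+1)$. So $n+1\in S$ for every $n$, which contradicts the
finiteness of $S$.
\end{proof}

\end{document}
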